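\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setup}[thm]{Setup}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmv}{\mathrm{v}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}

\title[GGL rings of minimal multiplicity]{A short proof of the Goto--Kumashiro theorem on generalized Gorenstein rings of minimal multiplicity}
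\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a one-dimensional Cohen-Macaulay local ring of minimal multiplicity, Goto and Kumashiro related the generalized Gorenstein (GGL) property of the ring to that of the endomorphism algebra of its maximal ideal, and they determined the trace ideal of the canonical module. We give a short proof of their theorem, starting from the definition. One count of lengths turns the GGL property into two equalities of ideals, and these equalities keep their form under division by a reduction of the maximal ideal. The proof uses no induction and no hypothesis on the residue field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The aim of this paper is to simplify the proof of the central theorem of S. Goto and S. Kumashiro \cite{GK} on one-dimensional generalized Gorenstein rings. Throughout, $(R,\fkm)$ is a Cohen-Macaulay local ring of dimension one with a canonical module $\rmK_R$.

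The theorem grew out of the question of when the algebra $B=\Hom_R(\fkm,\fkm)$ is Gorenstein. V. Barucci and R. Fr\"oberg \cite{BF} studied this question for analytically unramified rings by means of almost Gorenstein rings, and Goto, N. Matsuoka, and T. T. Phuong \cite[Theorem 5.1]{GMP} answered it in general. The almost Gorenstein property was later expressed by an embedding of $R$ into $\rmK_R$ (\cite{GTT}), and it is this form that was generalized in \cite{GK}. There the cokernel is required to be an Ulrich module with respect to an $\fkm$-primary ideal $\fka$. In dimension one the cokernel has finite length, and such a module is Ulrich with respect to $\fka$ exactly when it is a nonzero free $R/\fka$-module. The definition therefore reads as follows.

\begin{defn}[{\cite[Definitions 1.1 and 1.2]{GK}}]\label{def}
For an $\fkm$-primary ideal $\fka$, the ring $R$ is a {\it GGL ring with respect to $\fka$} if it admits an exact sequence
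\[
0\to R\to \rmK_R\to C\to 0
\]
in which $C$ is a nonzero free $R/\fka$-module, and if $\rmK_R/\fka\rmK_R$ is also free over $R/\fka$. It is a {\it GGL ring} if this holds for some $\fka$. It is an {\it almost Gorenstein local ring} (AGL ring) if it is Gorenstein or GGL with respect to $\fkm$.
\end{defn}

We write $\rmv(R)$ for the embedding dimension, $\rme(R)$ for the multiplicity, and $\tr_R(\rmK_R)$ for the sum of the images of all homomorphisms $\rmK_R\to R$. The result to be proved is the following.

\begin{thm}[{\cite[Theorem 1.5]{GK}}]\label{main}
Assume that $\fkm^2=\alpha\fkm$ with $\alpha\in\fkm$, and put $B=\Hom_R(\fkm,\fkm)$. Then the two conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is GGL and is not AGL.
\item $B$ is a non-Gorenstein GGL ring (in particular, a local ring), and $\rmv(B)=\rme(B)=\rme(R)$.
\end{enumerate}
Suppose that they hold. Let $\fkn$ be the maximal ideal of $B$, and put $v=\rmv(R)$ and $n=\ell_R(R/\tr_R(\rmK_R))$. Then:
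\begin{enumerate}[{\rm (i)}]
\item $B/\fkn\cong R/\fkm$ and $\fkn^2=\alpha\fkn$.
\item $\ell_B(B/\tr_B(\rmK_B))=n-1$.
\item For suitable $x_2,\dots,x_v\in\fkm$ we have
\[
\fkm=(\alpha,x_2,\dots,x_v)\quad\text{and}\quad \tr_R(\rmK_R)=(\alpha^n,x_2,\dots,x_v),
\]
and $(\alpha^n)$ is a minimal reduction of $\tr_R(\rmK_R)$.
\end{enumerate}
\end{thm}

In \cite{GK} it is assumed either that $R/\fkm$ is infinite or that some fractional canonical ideal $K$ lies between $R$ and its integral closure. We need neither assumption.

The proof in \cite{GK} first shows that the GGL property is equivalent to the freeness of $R[K]/R$ over $R/\fkc$, where $\fkc=R:R[K]$, and that $R/\fkc$ is then Gorenstein (Theorem 4.11 there). Socle computations then show that $B$ is local (Proposition 4.16) and carry the freeness over to $B$ (Theorem 4.20). Finally, (iii) is obtained by induction along the successive endomorphism algebras (Theorem 4.22). We replace these steps by one criterion.

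\begin{thm}[Theorem \ref{crit}]\label{introcrit}
Assume that $\fkm^2=\alpha\fkm$ with $\alpha\in\fkm$ and that $R$ is not Gorenstein. Let $\fka$ be an $\fkm$-primary ideal of colength $n$. Then $R$ is GGL with respect to $\fka$ if and only if
\[
\fka^2=\alpha^n\fka\quad\text{and}\quad \fka K=\fka
\]
for some fractional canonical ideal $K$ containing $1$.
\end{thm}

The starting point is that $\alpha^n\in\fka$ for the trivial reason that $\fka$ has colength $n$. Hence $\alpha^n(\fka:\fka)\subseteq\fka$, and a comparison of lengths shows that the GGL property amounts to equality. Assertion (iii) follows directly. Moreover, the two equalities keep their form when $(R,\fka,K,n)$ is replaced by $(B,\alpha^{-1}\fka,BK,n-1)$, which is the reason for the rest of Theorem \ref{main}.

Let us indicate what is taken from earlier work. Lemma \ref{basic} is a version of \cite[Proposition 4.1]{GK} and \cite[Proposition 2.1]{GIKT}, and the canonical ideal $BK$ of $B$ comes from \cite[Proposition 5.1]{CGKM}. The necessity of $\fka^2=\alpha^n\fka$ follows from \cite[Theorem 4.22 and Corollary 4.29]{GK}, where it is a consequence of Theorem \ref{main}. The closest argument to ours is that of Goto, R. Isobe, and Kumashiro \cite[Sections 3 and 4]{GIK}. For Ulrich ideals $I\subsetneq J$ with $J^2=bJ$, they show that $J:J=R+b^{-1}I$ is local with maximal ideal $\fkm+b^{-1}I$, and that division by $b$ carries $I$ to an Ulrich ideal. Section \ref{sec4} uses the same description of $B$. Our contribution is the direct proof of Theorem \ref{introcrit} and its use in both directions. For an application of Theorem \ref{main} to Arf rings see \cite{CCGT}, and for related results on $B$ for other classes of rings see \cite{CGKM, DS, E}. The theorems of \cite{GK} on change of rings and on free resolutions are not treated here.

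Section \ref{sec2} recalls canonical duality and rewrites Definition \ref{def}. We prove Theorem \ref{introcrit} in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}. The proofs quote only the textbook statements in Fact \ref{dual}.

\begin{conv}
The total ring of fractions of $R$ is written $\rmQ(R)$. A {\it fractional ideal} is a finitely generated $R$-submodule of $\rmQ(R)$ that generates $\rmQ(R)$ over $\rmQ(R)$. It is a {\it fractional canonical ideal} if it is isomorphic to $\rmK_R$. Colons of fractional ideals are formed in $\rmQ(R)$, and $I:J$ is identified with $\Hom_R(J,I)$. Thus $B=\fkm:\fkm$, isomorphic fractional ideals differ by a unit of $\rmQ(R)$, and $\tr_R(\rmK_R)=(R:K)K$ for every fractional canonical ideal $K$. The symbols $\ell_R$, $\mu_R$, and $\rmr(R)$ stand for length, minimal number of generators, and Cohen-Macaulay type.
\end{conv}

\section{Preliminaries}\label{sec2}

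\subsection{Canonical ideals and minimal multiplicity}

\begin{fact}[{\cite[Section 3.3]{BH}, \cite{HK}}]\label{dual}
The ring $R$ has a fractional canonical ideal if and only if $\rmQ(R)$ is Gorenstein. Every such ideal $K$ has the following properties.
\begin{enumerate}[{\rm (1)}]
\item $K:K=R$ and $\mu_R(K)=\rmr(R)$.
\item $K:(K:I)=I$ for each fractional ideal $I$, and $\ell_R((K:\fka)/K)=\ell_R(R/\fka)$ for each $\fkm$-primary ideal $\fka$.
\item If $A$ is a module-finite $R$-subalgebra of $\rmQ(R)$, then $K:A$ localizes to a canonical module at each maximal ideal of $A$.
\end{enumerate}
\end{fact}

The next lemma is well known; compare \cite{L} and \cite[Proposition 5.1]{CGKM}.

\begin{lem}\label{minmult}
Assume that $\fkm^2=\alpha\fkm$ with $\alpha\in\fkm$, and put $e=\rme(R)$.
\begin{enumerate}[{\rm (1)}]
\item $\alpha$ is a non-zerodivisor, $B=\alpha^{-1}\fkm$, and $\rmv(R)=e$. Moreover, $\ell_R(I/\alpha^jI)=je$ for all fractional ideals $I$ and all $j\ge 0$.
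\item If $e\ge2$, then $\rmr(R)=e-1$. Hence $R$ is non-Gorenstein exactly when $e\ge3$.
\item If $e\ge 2$, $B$ is local, and $K$ is a fractional canonical ideal of $R$, then $BK$ is a fractional canonical ideal of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The ideal $(\alpha)$ contains $\fkm^2$, so $\alpha$ is a non-zerodivisor. We have $\alpha B\subseteq\fkm$ and $(\alpha^{-1}\fkm)\fkm=\fkm$, whence $B=\alpha^{-1}\fkm$. After scaling we may assume $I\subseteq R$, and computing $\ell_R(R/\alpha I)$ in two ways gives $\ell_R(I/\alpha I)=\ell_R(R/(\alpha))$. Taking $I=\fkm^j$ with $j\ge1$ shows that this number equals both $\rmv(R)$ and $e$.

(2): The maximal ideal of $R/(\alpha)$ has square zero and length $e-1$, so it is the socle when $e\ge 2$. If $e=1$, then $R$ is regular.

(3): We have $B\ne R$ because $\fkm\ne(\alpha)$. Hence $K:BK=R:B=\fkm=\alpha B$. Dualizing gives $BK=\alpha^{-1}(K:B)\cong\rmK_B$.
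\end{proof}

\subsection{The defining ideal of a GGL ring}

\begin{lem}\label{basic}
Assume that $R$ is not Gorenstein. Let $\fka$ be an $\fkm$-primary ideal, and put $n=\ell_R(R/\fka)$ and $r=\rmr(R)$. The following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is GGL with respect to $\fka$.
\item Some fractional canonical ideal $K\ni1$ satisfies $\fka K=\fka$ and $\ell_R(K/\fka)=rn$.
\end{enumerate}
For $K$ as in {\rm (2)}, we have $\fka=R:K=\tr_R(\rmK_R)$ and $K:\fka=\fka:\fka$. In particular, under these conditions $R$ is AGL if and only if $n=1$.
\end{lem}

\begin{proof}
(1) $\Rightarrow$ (2): The embedding $R\to\rmK_R$ is bijective at each minimal prime $\fkp$, because $R_\fkp$ and $(\rmK_R)_\fkp$ have the same length. We may therefore regard it as an inclusion $R\subseteq K$ of fractional ideals. Since $K/R$ and $K/\fka K$ are $R/\fka$-free, we have $\fka\subseteq\fka K\subseteq R$, and $n$ divides
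\[
\ell_R(R/\fka K)=\ell_R(K/\fka K)-\ell_R(K/R).
\]
This length is at most $n$. It is not zero, since otherwise $K$ would be invertible and $R$ Gorenstein. Hence $\fka K=\fka$. The free module $K/\fka K$ has rank $\mu_R(K)=r$, so $\ell_R(K/\fka)=rn$.

(2) $\Rightarrow$ (1): The $R/\fka$-module $K/\fka=K/\fka K$ has $r$ generators and length $rn$, so it is free of rank $r$. If $1\in\fkm K$, then $\fka\subseteq\fkm\fka K=\fkm\fka$, which is impossible. Thus $1$ belongs to a basis of $K/\fka$, and $K/R$ is $R/\fka$-free of rank $r-1>0$.

Taking the annihilator of $K/R$ gives $\fka=R:K$, and so $\tr_R(\rmK_R)=\fka K=\fka$. In particular, $\fka$ is determined by $R$, which gives the last assertion. Finally, $\fka=(K:K):K=K:K^2$, so that $\fka:\fka=K:\fka K^2=K:\fka$.
\end{proof}

\section{GGL rings of minimal multiplicity}\label{sec3}

The following setting is in force for the rest of the paper.

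\begin{setup}
We fix $\alpha\in\fkm$ with $\fkm^2=\alpha\fkm$ and put $e=\rme(R)=\rmv(R)$.
\end{setup}

\begin{thm}\label{crit}
Assume that $R$ is not Gorenstein. Let $\fka$ be an $\fkm$-primary ideal, and put $n=\ell_R(R/\fka)$ and $S=\fka:\fka$. The following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is GGL with respect to $\fka$.
\item $\fka^2=\alpha^n\fka$, and $\fka K=\fka$ for some fractional canonical ideal $K\ni1$.
\end{enumerate}
If they hold, then $\fka=\alpha^nS$, and there are $x_2,\dots,x_e\in\fka$ such that
\[
\fkm=(\alpha,x_2,\dots,x_e)\quad\text{and}\quad\fka=(\alpha^n,x_2,\dots,x_e).
\]
\end{thm}

\begin{proof}
Since $\alpha^n\in\fkm^n\subseteq\fka$, we always have $\alpha^nS\subseteq\fka$. Equality holds if and only if $\alpha^{-n}\fka\subseteq S$, that is, if and only if $\fka^2=\alpha^n\fka$.

Let $K\ni 1$ be any fractional canonical ideal with $\fka K=\fka$. Then $S\subseteq K:\fka$, and $K/\fka$ is generated over $R/\fka$ by $r=\rmr(R)=e-1$ elements. Fact \ref{dual}(2) and Lemma \ref{minmult}(1) give
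\begin{equation}\label{count}
\ell_R(S/\fka)\le\ell_R((K:\fka)/\fka)=n+\ell_R(K/\fka)\le n+rn=\ell_R(S/\alpha^nS).
\end{equation}

(1) $\Rightarrow$ (2): For the ideal $K$ of Lemma \ref{basic}, both inequalities in \eqref{count} are equalities. Hence $\fka=\alpha^nS$.

(2) $\Rightarrow$ (1): The two ends of \eqref{count} agree. Hence $\ell_R(K/\fka)=rn$, and Lemma \ref{basic} applies.

Suppose that the conditions hold. As $\alpha S\ne S$, we have $\alpha^{n-1}\notin\alpha^nS=\fka$. Therefore the ideals $(\alpha^i)+\fka$ for $0\le i\le n$ are distinct, and they give a composition series of $R/\fka$. In particular, $\fkm=(\alpha)+\fka$. Since $\alpha\notin\alpha\fkm=\fkm^2$, we can complete $\alpha$ to a minimal system of generators of $\fkm$ by elements $x_2,\dots,x_e\in\fka$. The ideal $(\alpha^n,x_2,\dots,x_e)$ is contained in $\fka$ and has colength at most $n$, so it equals $\fka$.
\end{proof}

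By Lemma \ref{basic}, we have now proved Theorem \ref{main}(iii) for every non-Gorenstein GGL ring with $\fkm^2=\alpha\fkm$, including the AGL ones. This is \cite[Theorem 4.22]{GK}.

\section{The endomorphism algebra of the maximal ideal}\label{sec4}

We apply Theorem \ref{crit} to $R$ and to $B$, with defining ideals related by $\fka=\alpha\fkb$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) $\Rightarrow$ (2): Let $R$ be GGL with respect to $\fka$. Since $R$ is not AGL, we have $e\ge3$ and $n=\ell_R(R/\fka)\ge2$. Take $K$ and $S$ as in Theorem \ref{crit}, and put $\fkb=\alpha^{-1}\fka=\alpha^{n-1}S$. Dividing $\fkm=(\alpha)+\fka$ by $\alpha$ gives
\[
B=R+\fkb\subseteq S.
\]
Thus $\fkb$ is an ideal of $B$, and $\fkb^2=\alpha^{n-1}\fkb$.

Put $\fkn=\alpha B+\fkb=\fkm+\fkb$. Because $n\ge2$, we have $\fkn\subseteq\alpha S\ne S$ and $\fkb^2\subseteq\alpha\fkb$. Hence
\[
B/\fkn\cong R/\fkm\quad\text{and}\quad\fkn^2=\alpha\fkn+\fkb^2=\alpha\fkn.
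\]
Each maximal ideal of $B$ contains $\alpha$, hence $\fkn^2$, hence $\fkn$. So $(B,\fkn)$ is local, and lengths over $B$ agree with lengths over $R$. By Lemma \ref{minmult},
\[
\rmv(B)=\rme(B)=\ell_R(B/\alpha B)=e\ge3,
\]
and $B$ is not Gorenstein. The fractional canonical ideal $BK$ of $B$ contains $1$, and
\[
\fkb\cdot BK=\fkb K=\fkb,\qquad \ell_B(B/\fkb)=\ell_R(\fkm/\fka)=n-1.
\]
Together with $\fkb^2=\alpha^{n-1}\fkb$, this is condition (2) of Theorem \ref{crit} for $B$. Hence $B$ is GGL with respect to $\fkb$.

Lemma \ref{basic} gives $\fka=\tr_R(\rmK_R)$ and $\fkb=\tr_B(\rmK_B)$, so (i) and (ii) have been proved along the way. Assertion (iii) is contained in Theorem \ref{crit}.

(2) $\Rightarrow$ (1): Let $\fkn$ be the maximal ideal of $B$. Then
\[
e=\ell_R(\fkn/\alpha\fkn)=[B/\fkn:R/\fkm]\cdot\ell_B(\fkn/\alpha\fkn)\ge\ell_B(\fkn/\fkn^2)=\rmv(B)=e.
\]
Consequently $B=R+\fkn$ and $\fkn^2=\alpha\fkn$. Since $B$ is not Gorenstein, $e=\rmv(B)\ge3$, and so $R$ is not Gorenstein either.

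Let $B$ be GGL with respect to $\fkb$, and put $n=\ell_B(B/\fkb)+1\ge 2$. By Theorem \ref{crit} we have $\fkb^2=\alpha^{n-1}\fkb$ and $\fkb L=\fkb$ for a fractional canonical ideal $L\ni1$ of $B$. The ideal $\fka=\alpha\fkb\subseteq\alpha B=\fkm$ of $R$ then satisfies
\[
\ell_R(R/\fka)=1+\ell_R(B/\fkb)=n\quad\text{and}\quad\fka^2=\alpha^n\fka.
\]

It remains to find a suitable canonical ideal of $R$. As $\rmQ(R)=\rmQ(B)$ is Gorenstein, $R$ has a fractional canonical ideal $K$. By Lemma \ref{minmult}(3) we may scale $K$ so that $BK=L$. Then $\fkb K=\fkb$ and $L=K+\fkn K$. Choose $u\in K$ with $1-u\in\fkn K$. We get
\[
u\fkb\subseteq\fkb\subseteq u\fkb+\fkn\fkb,
\]
so $u\fkb=\fkb$ by Nakayama's lemma. Hence $u$ is a unit of $\rmQ(R)$, the fractional canonical ideal $u^{-1}K$ contains $1$, and $\fka\cdot u^{-1}K=\fka$. By Theorem \ref{crit}, $R$ is GGL with respect to $\fka$. Since $n\ge2$, it is not AGL by Lemma \ref{basic}.
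\end{proof}

\begin{rem}
\begin{enumerate}[{\rm (1)}]
\item Of the numerical hypotheses in Theorem \ref{main}(2), only $\rmv(B)=\rme(R)$ was used.
\item In \cite[Theorem 4.20]{GK}, assertion (ii) is phrased with the conductors $R:R[K']$ and $B:B[BK']$, where $K'$ is a fractional canonical ideal between $R$ and its integral closure. These conductors are the two trace ideals. Indeed, take $\fka$ and $K$ as in Lemma \ref{basic}, and write $K'=\lambda K$. Then $\lambda$ is integral over $R$ and $\lambda^{-1}\in K\subseteq\fka:\fka$, so $\lambda$ is a unit of $\fka:\fka$. Thus $\fka K'=\fka$ and $R:K'=\fka$, whence $\fka\subseteq R:R[K']\subseteq R:K'=\fka$. The same argument applies to $B$.
\end{enumerate}
\end{rem}

The criterion also gives \cite[Corollary 4.21]{GK} without induction.

\begin{cor}
If $R$ is a non-Gorenstein GGL ring with respect to $\fka$, then $S=\fka:\fka$ is a Gorenstein ring.
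\end{cor}

\begin{proof}
With $K$ as in Lemma \ref{basic} and $n=\ell_R(R/\fka)$, we have $K:S=K:(K:\fka)=\fka=\alpha^nS\cong S$. Now apply Fact \ref{dual}(3).
\end{proof}

We close by testing Theorem \ref{crit} on two rings that appear in \cite{GK}. The second shows that the equality $\fka^2=\alpha^n\fka$ cannot be weakened to the stability of $\fka$.

\begin{ex}
Let $k$ be a field.
\begin{enumerate}[{\rm (1)}]
\item Let $R=k[[t^5,t^{18},t^{26},t^{34},t^{42}]]$ and $\alpha=t^5$. The fractional canonical ideal $K=R+Rt^8+Rt^{16}+Rt^{24}$ lies in $S=k[[t^5,t^8]]$. The ideal $\fka=t^{10}S$ of $R$ has colength $2$, and it satisfies $\fka K=\fka$ and $\fka^2=\alpha^2\fka$. Hence $R$ is GGL and not AGL, and
\[
B=R+t^5S=k[[t^5,t^{13},t^{21},t^{29},t^{37}]]
\]
is a non-Gorenstein AGL ring.
\item Let $R=k[[t^4,t^7,t^9,t^{10}]]$ and $\alpha=t^4$. Here $K=R+Rt+Rt^3$, and $\fka=\tr_R(\rmK_R)=t^7k[[t]]$ has colength $2$. We have $\fka K=\fka$ and $\fka^2=t^7\fka$, but $\fka^2\ne\alpha^2\fka$. Hence $R$ is not GGL.
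\end{enumerate}
\end{ex}

\end{document}
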